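\documentclass[12pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\newcommand\R{\mathbb{R}}

\title[Robin harmonic measure: a short proof]{Robin harmonic measure with variable permeability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayboroda and Pacati proved that, in a bounded one-sided NTA domain with Ahlfors--David regular boundary, the Robin harmonic measure with permeability $a\in L^q(\sigma)$ is quantitatively mutually absolutely continuous with respect to $a\,d\sigma$. We give a short proof of their theorem. One Moser iteration covers small and large scales together, and neither the Neumann problem nor the Green function is needed.
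\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain, and let $L=-\Div(A\nabla)$ be uniformly elliptic, with real, measurable and possibly nonsymmetric coefficients. This note concerns the Robin problem
\begin{equation}\label{eqn:Robin}
\begin{cases}
Lu=0&\text{in }\Omega,\\
\partial_\nu^Au+au=af&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\partial_\nu^A$ is the conormal derivative and the permeability $a\ge0$ is a function on the boundary. In a rough domain the problem is understood weakly, relative to a measure $\sigma$ on $\partial\Omega$. The Robin harmonic measure $\omega^X_{R,L}$ expresses $u(X)$ as an average of $f$.

David, Decio, Engelstein, Mayboroda and Michetti \cite{DDEMM} constructed this measure for constant $a$ in one-sided NTA domains. They found that, unlike its Dirichlet counterpart, it is mutually absolutely continuous with respect to $\sigma$ without any rectifiability of $\partial\Omega$ or regularity of $A$. Two independent papers then treated variable $a$. Wang, Yang and Yang \cite{WYY} obtained absolute continuity, with estimates at small scales, when $a$ is bounded from below. Mayboroda and Pacati \cite{MP} allowed $a$ to vanish and obtained estimates at all scales.

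Our aim is to prove the main results of \cite{MP} by a shorter argument. The terminology is recalled in Section~\ref{sec:setup}. We write
\[
d\mu=a\,d\sigma,\qquad \beta=2-n+d-\frac dq,\qquad \Delta(x,r)=B(x,r)\cap\partial\Omega .
\]
The condition on $q$ below says exactly that $\beta>0$.

\begin{thm}[Mutual absolute continuity]\label{thm:qual}
Suppose that $\Omega$ is a bounded one-sided NTA domain, that $\sigma$ is a $d$-Ahlfors regular measure on $\partial\Omega$ with $n-2<d<n$, and that $L$ is uniformly elliptic. Suppose that $q>\frac d{d-n+2}$ and that $a\in L^q(\sigma)$ is nonnegative and not zero almost everywhere. Then $\mu\ll\omega^X_{R,L}\ll\mu$ for every $X\in\Omega$.
\end{thm}

\begin{thm}[Quantitative mutual absolute continuity at all scales]\label{thm:quant}
Under the same hypotheses there are $C\ge1$ and $\gamma>0$, depending only on the geometric constants of $(\Omega,\sigma)$, the ellipticity constant and $q$, with the following property. Let $x_0\in\partial\Omega$ and $r>0$, assume that $\Delta=\Delta(x_0,r)$ has $\mu(\Delta)>0$, and put
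\[
\Theta=r^\beta\|a\|_{L^q(\Delta(x_0,4r))},\qquad H=C(1+\Theta)^\gamma .
\]
Then, for every $X\in\overline\Omega\setminus B(x_0,Cr)$, we have $\omega^X_{R,L}(\Delta)>0$ and
\begin{equation}\label{eqn:main}
H^{-1}\frac{\mu(E)}{\mu(\Delta)}\le\frac{\omega^X_{R,L}(E)}{\omega^X_{R,L}(\Delta)}\le H\,\frac{\mu(E)}{\mu(\Delta)}
\qquad\text{for all Borel sets }E\subset\Delta .
\end{equation}
\end{thm}

If $\Theta\le1$, then $H\le2^\gamma C$, which is the small-scale theorem of \cite{MP}. If $\Theta\ge1$, then $H\le2^\gamma C\Theta^\gamma$, which is the large-scale theorem.

The note is organized as follows. Section~\ref{sec:setup} contains the definitions and a trace inequality. Section~\ref{sec:exist} solves the Robin problem and its adjoint. Section~\ref{sec:harnack} proves a Harnack inequality up to the boundary. Section~\ref{sec:measure} uses it to construct the harmonic measure and to prove the two theorems. Apart from textbook functional analysis and measure theory, we quote only the Sobolev extension theorem for one-sided NTA domains and the interior De Giorgi--Nash--Moser theorem. Both are also used in \cite{MP}.

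The proof in \cite{MP} starts from a boundary Poincar\'e inequality with improved exponent, obtained with dyadic cubes and tent sets. One iteration bounds Neumann subsolutions, and a second gives the exponential integrability of $\log u$. A corkscrew estimate from \cite{DDEMM} then transfers the Neumann Harnack inequality to the Robin problem at small scales. Finally, a Green function is constructed, and a further chain argument reaches the large scales. The proofs in \cite{DDEMM} and \cite{WYY} also pass through a small-scale Harnack inequality and a Green function.

Two observations shorten this route. First, the interior Harnack inequality already bounds the integrals of $u^{p}$ and $u^{-p}$ up to the boundary, for a small $p>0$ that \emph{does not depend on $a$}. Since Robin test functions need not vanish on $\partial\Omega$, the same iteration can start from either integral. The permeability enters only when the boundary term is absorbed, and this costs a power of $1+\Theta$. So no smallness condition appears, and there is no need to estimate $\log u$. Second, \eqref{eqn:main} is linear in $\omega^X_{R,L}$ once the denominators are cleared. It can therefore be tested against a smooth function of $X$, and a bounded solution of the adjoint problem takes the place of the Green function.

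The individual devices are known. Obtaining the integrability of a small power from Harnack chains is a familiar step towards the Carleson estimate for the Dirichlet problem; see, for instance, \cite{DS}. The two-sided form in Lemma~\ref{lem:small} is essentially in Hara's paper \cite[Section~2]{HaraP} (see also \cite{HaraA}), where it serves to compare two solutions with the same boundary condition, Robin conditions included. Here we must compare a solution with a constant, which does not satisfy the homogeneous Robin condition, and track the dependence on $a$. The iteration, with exponents chosen to avoid $1$, is Moser's \cite{Mos}. Adding a constant to absorb the data, as in Lemma~\ref{lem:cont}, goes back to Serrin \cite{Ser}. Lemma~\ref{lem:trace} is an elementary case of the trace inequalities of Maz'ya and Adams (see \cite{Maz}), proved by the usual telescoping. The identity \eqref{eqn:dual} is an averaged form of the representation formula in \cite{DDEMM}, whose use for absolute continuity is credited there to J.~Pipher.

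\section{Set up and a trace inequality}\label{sec:setup}

We write $\delta(x)=\dist(x,\partial\Omega)$ and $D(x,r)=B(x,r)\cap\Omega$.

\begin{defn}
A bounded open set $\Omega$ is a \emph{one-sided NTA domain} if (H1) and (H2) below hold for some $M>1$. A Borel measure $\sigma$ on $\partial\Omega$ is \emph{$d$-Ahlfors regular} if (H3) holds.
\begin{enumerate}
\item[(H1)] For $z\in\partial\Omega$ and $0<r\le\diam\Omega$, some $\xi\in D(z,r)$ has $\delta(\xi)\ge r/M$. We call $\xi$ a corkscrew point for $z$ at scale $r$.
\item[(H2)] If $x,y\in\Omega$ and $|x-y|\le2^k\min\{\delta(x),\delta(y)\}$ for an integer $k\ge1$, there is a chain of at most $Mk$ points $x_i\in\Omega$, starting at $x$ and ending at $y$, with $|x_{i+1}-x_i|<\delta(x_i)/2$.
\item[(H3)] $M^{-1}r^d\le\sigma(\Delta(z,r))\le Mr^d$ for $z\in\partial\Omega$ and $0<r\le\diam\Omega$.
\end{enumerate}
The \emph{geometric constants} are $n$, $d$ and $M$. The operator $L$ is \emph{uniformly elliptic}, with constant $\lambda>0$, if
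\[
A(x)v\cdot v\ge\lambda|v|^2,\qquad |A(x)v\cdot w|\le\lambda^{-1}|v||w|\qquad(x\in\Omega,\ v,w\in\R^n).
\]
\end{defn}

The hypotheses of Theorem~\ref{thm:qual} are in force from now on. Unless we say otherwise, $C$ and $c$ are positive constants depending only on $n,d,M,\lambda,q$. By (H2), $\Omega$ is connected. By (H1), $|D(z,r)|\ge cr^n$ for $z\in\partial\Omega$ and $r\le\diam\Omega$. By (H3), $\sigma(B(y,s))\le Cs^d$ for every ball in $\R^n$. Since $d-d/q=n-2+\beta$, H\"older's inequality gives
\begin{equation}\label{eqn:growth}
\int_{B(y,s)}h\,d\sigma\le C\|h\|_{L^q(\sigma)}\,s^{n-2+\beta}\qquad\text{for }0\le h\in L^q(\sigma).
\end{equation}

Let $W=W^{1,2}(\Omega)$, with $\|w\|_W^2=\int_\Omega(w^2+|\nabla w|^2)$. We now state the two results that we quote. The first is Jones's theorem \cite[Theorem~1]{Jon}, which applies because one-sided NTA domains are uniform \cite[Theorem~2.15]{AHMNT}.

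\begin{thm}[Extension]\label{thm:ext}
If $\diam\Omega\ge1$, every $w\in W$ has an extension $\widehat w\in W^{1,2}(\R^n)$ with $\|\widehat w\|_{W^{1,2}(\R^n)}\le C\|w\|_W$, where $C$ depends only on $n$ and $M$.
\end{thm}

In particular, $C_c^\infty(\R^n)$ is dense in $W$, the embedding $W\subset L^2(\Omega)$ is compact, and, if $\diam\Omega\ge1$,
\begin{equation}\label{eqn:sob}
\|w\|_{L^{2\chi}(\Omega)}\le C\|w\|_W,\qquad\text{where }\chi=\frac n{n-2}.
\end{equation}

\begin{thm}[Interior regularity {\cite[Theorems~8.20 and 8.22]{GT}}]\label{thm:int}
Let $u\in W^{1,2}(B(x,s))$ solve $Lu=\psi$ weakly in $B(x,s)\subset\Omega$, with $\psi$ bounded. Then $u$ has a continuous representative in $B(x,s)$. If $\psi=0$ and $u\ge0$, then $\sup_{B(x,s/2)}u\le C\inf_{B(x,s/2)}u$, where $C$ depends only on $n$ and $\lambda$.
\end{thm}

The next lemma is the only trace estimate that we need.

\begin{lem}[Trace inequality]\label{lem:trace}
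Let $\diam\Omega\ge1$. Restriction to $\partial\Omega$ extends from $C_c^\infty(\R^n)$ to a bounded operator $\Tr:W\to L^2(\sigma)$. For $w\in W$, $0\le h\in L^q(\sigma)$ and $0<t\le1$,
\begin{equation}\label{eqn:trace}
\int_{\partial\Omega}h\,(\Tr w)^2\,d\sigma\le C\|h\|_{L^q(\sigma)}\Bigl(t^\beta\|w\|_W^2+t^{\beta-2}\|w\|_{L^2(\Omega)}^2\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $w\in C_c^\infty(\R^n)$, and let $\widehat w$ be the extension of $w|_\Omega$ given by Theorem~\ref{thm:ext}. For $z\in\partial\Omega$ and $0<s\le1$, let $w_s(z)$ be the mean of $w$ over $D(z,s)$. Both $D(z,s)$ and $D(z,s/2)$ have measure at least $cs^n$. Hence the Poincar\'e inequality in the ball $B(z,s)$ and Jensen's inequality give
\[
|w_s(z)-w_{s/2}(z)|^2\le Cs^{2-n}\int_{B(z,s)}|\nabla\widehat w|^2,\qquad
w_t(z)^2\le Ct^{-n}\int_{D(z,t)}w^2 .
\]
Integrate in $z$ against $h\,d\sigma$. By Fubini's theorem and \eqref{eqn:growth},
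\begin{align*}
\|w_s-w_{s/2}\|_{L^2(h\,d\sigma)}^2&\le C\|h\|_{L^q(\sigma)}\,s^\beta\|w\|_W^2,\\
\|w_t\|_{L^2(h\,d\sigma)}^2&\le C\|h\|_{L^q(\sigma)}\,t^{\beta-2}\|w\|_{L^2(\Omega)}^2 .
\end{align*}
On $\partial\Omega$ we have $w_s\to w$ uniformly as $s\to0$. Summing the norms over $s=t,t/2,t/4,\dots$ proves \eqref{eqn:trace} for smooth $w$, because $\beta>0$. The case $h=1$ defines $\Tr$ by density, and Fatou's lemma extends \eqref{eqn:trace} to all of $W$.
\end{proof}

After a dilation, the lemma defines $\Tr$ for any value of $\diam\Omega$, and we omit the symbol in boundary integrals. As usual, smooth approximation gives $\Tr(\eta F(w))=\eta F(\Tr w)$ for $\eta\in C_c^\infty(\R^n)$ and Lipschitz $F$. In particular, constant bounds for $w$ in $D(x,r)$ hold for its trace, $\sigma$-almost everywhere in $\Delta(x,r)$.

\section{Existence and uniqueness of solutions}\label{sec:exist}

For $u,\varphi\in W$ put
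\[
b(u,\varphi)=\int_\Omega A\nabla u\cdot\nabla\varphi+\int_{\partial\Omega}u\varphi\,d\mu .
\]
A function $u\in W$ solves \eqref{eqn:Robin} if $b(u,\varphi)=\int f\varphi\,d\mu$ for all $\varphi\in W$.

\begin{lem}\label{lem:exist}
For each $f\in C(\partial\Omega)$, problem \eqref{eqn:Robin} has a unique solution $u_f$, and $\min f\le u_f\le\max f$. For each $0\le\psi\in C_c^\infty(\Omega)$, there is a bounded nonnegative $g_\psi\in W$ such that $b(\varphi,g_\psi)=\int_\Omega\psi\varphi$ for all $\varphi\in W$. Moreover,
\begin{equation}\label{eqn:dual}
\int_\Omega u_f\,\psi=\int_{\partial\Omega}f\,g_\psi\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
In this proof constants may depend on $\Omega$ and $a$. By Lemma~\ref{lem:trace}, $\|w\|_{L^2(\mu)}\le C\|w\|_W$, so $b$ and both right-hand sides are bounded. Let $\bar w$ be the mean of $w$ over $\Omega$. Compactness and connectedness give the Poincar\'e inequality $\|w-\bar w\|_W\le C\|\nabla w\|_{L^2(\Omega)}$, and so
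\[
|\bar w|\,\mu(\partial\Omega)^{1/2}\le\|w\|_{L^2(\mu)}+\|w-\bar w\|_{L^2(\mu)}\le\|w\|_{L^2(\mu)}+C\|\nabla w\|_{L^2(\Omega)} .
\]
Since $\mu(\partial\Omega)>0$, the form $b$ is coercive. The Lax--Milgram theorem yields unique solutions $u_f$ and $g=g_\psi$. Both sides of \eqref{eqn:dual} equal $b(u_f,g)$.

By coercivity, $b(\varphi,\varphi)\le0$ forces $\varphi=0$. We use this three times. For $k=\max f$ and $\varphi=(u_f-k)_+$,
\[
b(\varphi,\varphi)=b(u_f-k,\varphi)=\int(f-k)\varphi\,d\mu\le0 .
\]
Thus $u_f\le\max f$, and the lower bound follows on replacing $f$ by $-f$. For $\varphi=(-g)_+$ we have $b(\varphi,\varphi)=-\int\psi\varphi\le0$, so $g\ge0$. Finally, $g$ is continuous in $\Omega$ by Theorem~\ref{thm:int} for $A^T$, so $g\le k$ on $\supp\psi$ for some $k\ge0$. For $\varphi=(g-k)_+$ we get $b(\varphi,\varphi)\le b(\varphi,g)=\int\psi\varphi=0$, so $g\le k$ in $\Omega$.
\end{proof}

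\section{The Harnack inequality up to the boundary}\label{sec:harnack}

We begin with an estimate that involves no boundary condition.

\begin{lem}[Integrability of small powers]\label{lem:small}
There are $K\ge2$ and $p_*\in(0,1)$, depending only on $n,d,M,\lambda$, such that the following holds. Suppose that $0\in\partial\Omega$ and $\diam\Omega\ge2$, and let $\xi$ be a corkscrew point for $0$ at scale $1$. If $u>0$ solves $Lu=0$ in $D(0,K)$ and $u(\xi)=1$, then
\[
\int_{D(0,2)}u^p\le C\qquad\text{whenever }|p|\le p_* .
\]
\end{lem}

\begin{proof}
Let $x\in D(0,2)$, and let $z$ be a nearest boundary point. Let $J\ge0$ be the largest integer with $2^J\delta(x)\le2$, and let $\xi_j$ be a corkscrew point for $z$ at scale $2^j\delta(x)$. The points $x,\xi_0,\dots,\xi_J,\xi$ lie in $B(0,6)$, and any two neighbors $y,y'$ in this list satisfy $|y-y'|\le7M\min\{\delta(y),\delta(y')\}$. By (H2), they are joined by a chain of at most $N_0=N_0(M)$ points $x_i$.

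Since $\delta(x_i)\le|x_i|$, we have $|x_{i+1}|\le\frac32|x_i|$. So all the balls $B(x_i,\delta(x_i))$ lie in $D(0,K)$, where $K=12(3/2)^{N_0}$. Theorem~\ref{thm:int} now gives $C^{-1}\le u(y)/u(y')\le C$ for each of the $J+2$ pairs of neighbors. Therefore, for some $N=N(n,M,\lambda)\ge1$,
\begin{equation}\label{eqn:poly}
\max\{u(x),u(x)^{-1}\}\le C^{J+2}\le C\delta(x)^{-N}.
\end{equation}

Next let $0<s\le2$. If $\delta(x)<s$, then $\sigma(B(x,2s))\ge s^d/M$ by (H3). By Fubini's theorem,
\[
s^d\,\bigl|\{x\in D(0,2):\delta(x)<s\}\bigr|\le M\int_{D(0,2)}\sigma(B(x,2s))\,dx\le Cs^n\sigma(B(0,6))\le Cs^n .
\]
As $d<n$, it follows that $\int_{D(0,2)}\delta^{-(n-d)/2}\le C$. By \eqref{eqn:poly}, we may take $p_*=(n-d)/(2N)$.
\end{proof}

We fix this value of $K$ for the rest of the note.

\begin{thm}[Harnack inequality at all scales]\label{thm:harnack}
Let $x_0\in\partial\Omega$, $0<r\le\frac12\diam\Omega$ and $0\le h\in L^q(\sigma)$. Let $u\in W$ be bounded and nonnegative in $D(x_0,Kr)$. Suppose that
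\begin{equation}\label{eqn:hyp}
\Bigl|\int_\Omega A\nabla u\cdot\nabla\varphi\Bigr|\le\int_{\partial\Omega}h\,u\,|\varphi|\,d\sigma
\end{equation}
for all $\varphi\in W$ that vanish outside a compact subset of $B(x_0,Kr)$. Then
\begin{equation}\label{eqn:harnack}
\sup_{D(x_0,r)}u\le C\bigl(1+r^\beta\|h\|_{L^q(\Delta(x_0,2r))}\bigr)^\gamma\inf_{D(x_0,r)}u,
\end{equation}
where $C$ and $\gamma>0$ depend only on $n,d,M,\lambda,q$.
\end{thm}

\begin{proof}
In the variable $(x-x_0)/r$, replace $\sigma$ by $r^{-d}\sigma(x_0+r\,\cdot)$ and $h$ by $r^{2-n+d}h(x_0+r\,\cdot)$. This preserves $M$, $\lambda$ and \eqref{eqn:hyp}, and it multiplies the $L^q$ norm of $h$ by $r^\beta$. We may thus assume that $x_0=0$, $r=1$ and $\diam\Omega\ge2$. Put $\Lambda=1+\|h\|_{L^q(\Delta(0,2))}$.

Since $u+\varepsilon$ also satisfies \eqref{eqn:hyp} for $\varepsilon>0$, we may assume that $u$ lies between two positive constants in $D(0,K)$. Test functions supported in $\Omega$ show that $Lu=0$ there. We normalize $u(\xi)=1$, so that Lemma~\ref{lem:small} applies.

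Recall that $\chi=n/(n-2)$. Fix an integer $l\ge0$ with $p_0:=\chi^{-l-1/2}\le p_*$. Each of the exponents $p=\pm p_0\chi^j$, $j\ge0$, is either negative or a half-odd-integer power of $\chi$. Hence they all satisfy
\begin{equation}\label{eqn:gap}
|p-1|\ge(1-\chi^{-1/2})\,|p| .
\end{equation}

For such a $p$ and for $0\le\eta\in C_c^\infty(B(0,2))$, set $w=u^{p/2}$ and $\varphi=\eta^2u^{p-1}$. Then $u\varphi=(\eta w)^2$ and
\[
\frac p4\,A\nabla u\cdot\nabla\varphi=\frac{p-1}p\,\eta^2A\nabla w\cdot\nabla w+\eta w\,A\nabla w\cdot\nabla\eta .
\]
By \eqref{eqn:hyp}, \eqref{eqn:gap}, ellipticity and Young's inequality,
\[
\|\eta w\|_W^2\le C\int_\Omega(\eta^2+|\nabla\eta|^2)w^2+C|p|\int_{\Delta(0,2)}h\,(\eta w)^2\,d\sigma .
\]
Apply Lemma~\ref{lem:trace} with $h\mathbf 1_{\Delta(0,2)}$ in place of $h$. For some $C_1\ge1$ and all $0<t\le1$, the last term is at most
\[
C_1|p|\Lambda\,t^\beta\bigl(\|\eta w\|_W^2+t^{-2}\|\eta w\|_{L^2(\Omega)}^2\bigr).
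\]
Choose $t^{-\beta}=2C_1(1+|p|)\Lambda$ and absorb the first summand. With \eqref{eqn:sob}, this gives
\begin{equation}\label{eqn:step}
\|\eta w\|_{L^{2\chi}(\Omega)}^2\le C\bigl((1+|p|)\Lambda\bigr)^{2/\beta}\int_\Omega(\eta^2+|\nabla\eta|^2)w^2 .
\end{equation}

Now fix a sign, and let $v=u^{\pm p_0}$ and $D_j=D(0,1+2^{-j})$. Use \eqref{eqn:step} with $p=\pm p_0\chi^j$, so that $w^2=v^{\chi^j}$. Take $\eta\in C_c^\infty(B(0,1+2^{-j}))$ with $0\le\eta\le1$, $|\nabla\eta|\le C2^j$, and $\eta=1$ on $D_{j+1}$. We obtain
\[
\|v\|_{L^{\chi^{j+1}}(D_{j+1})}\le\bigl(C^{j+1}\Lambda^{2/\beta}\bigr)^{\chi^{-j}}\|v\|_{L^{\chi^j}(D_j)},\qquad j\ge0 .
\]
Since $\sum_{j\ge0}\chi^{-j}=n/2$ and $\sum_{j\ge0}j\chi^{-j}<\infty$, iteration and Lemma~\ref{lem:small} yield
\[
\sup_{D(0,1)}u^{\pm p_0}\le C\Lambda^{n/\beta}\int_{D(0,2)}u^{\pm p_0}\le C\Lambda^{n/\beta}.
\]
Multiplying the estimates for the two signs proves \eqref{eqn:harnack}, with $\gamma=2n/(\beta p_0)$.
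\end{proof}

\section{Boundary continuity and harmonic measure}\label{sec:measure}

Poles on $\partial\Omega$ are allowed in Theorem~\ref{thm:quant}, so we first check that solutions have values there.

\begin{lem}\label{lem:cont}
For $f\in C(\partial\Omega)$, the solution $u_f$ extends continuously to $\overline\Omega$.
\end{lem}

\begin{proof}
We may assume that $|f|\le1$, so that $u=u_f$ satisfies $|u|\le1$. By Theorem~\ref{thm:int}, $u$ is continuous in $\Omega$. Fix $z\in\partial\Omega$ and put $m(r)=\inf_{D(z,r)}u$. The function $v=u-m(Kr)+r^\beta$ is at least $r^\beta$ in $D(z,Kr)$. For $\varphi\in W$ vanishing outside a compact subset of $B(z,Kr)$, we thus have
\[
\Bigl|\int_\Omega A\nabla v\cdot\nabla\varphi\Bigr|=\Bigl|\int(f-u)\varphi\,d\mu\Bigr|\le\int 2r^{-\beta}a\,v\,|\varphi|\,d\sigma .
\]
For small $r$, Theorem~\ref{thm:harnack} applies with $h=2r^{-\beta}a$, and gives
\[
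\osc_{D(z,r)}u\le\sup_{D(z,r)}v\le C\bigl(1+2\|a\|_{L^q(\sigma)}\bigr)^\gamma\bigl(m(r)-m(Kr)+r^\beta\bigr).
\]
The right-hand side tends to $0$ with $r$, because $m$ is monotone and bounded. So $u$ has a limit at every boundary point.
\end{proof}

For $X\in\overline\Omega$, Lemmas~\ref{lem:exist} and \ref{lem:cont} show that $f\mapsto u_f(X)$ is a positive linear functional on $C(\partial\Omega)$, and that $u_1=1$. The \emph{Robin harmonic measure} $\omega^X=\omega^X_{R,L}$ is the Radon probability measure that represents it:
\[
u_f(X)=\int_{\partial\Omega}f\,d\omega^X\qquad\text{for all }f\in C(\partial\Omega).
\]
Below, $C_c(\Delta)$ denotes the continuous functions on $\partial\Omega$ whose support is contained in the relatively open set $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Take $C\ge2K$, and at least as large as the constant in \eqref{eqn:harnack}. Let $X\in\overline\Omega\setminus B(x_0,Cr)$. Then $2r\le\diam\Omega$, and $X$ lies in the closure of the open set $U=\Omega\setminus\overline{B(x_0,Kr)}$.

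Let $0\le\psi\in C_c^\infty(U)$. By Lemma~\ref{lem:exist}, $g_\psi$ satisfies the hypotheses of Theorem~\ref{thm:harnack} for the matrix $A^T$, with $h=a$. Hence $m\le g_\psi\le Hm$ almost everywhere on $\Delta$, where $m=\inf_{D(x_0,r)}g_\psi$. For nonnegative $f_1,f_2\in C_c(\Delta)$, two applications of \eqref{eqn:dual} give
\[
\int_\Omega u_{f_1}\psi\,\int f_2\,d\mu\le Hm\int f_1\,d\mu\int f_2\,d\mu\le H\int f_1\,d\mu\,\int_\Omega u_{f_2}\psi .
\]
Since $\psi$ is arbitrary, $u_{f_1}\int f_2\,d\mu\le Hu_{f_2}\int f_1\,d\mu$ in $U$. By Lemma~\ref{lem:cont}, this also holds at $X$:
\[
\int f_1\,d\omega^X\int f_2\,d\mu\le H\int f_1\,d\mu\int f_2\,d\omega^X .
\]
The indicator of any Borel subset of $\Delta$ is a limit in $L^1(\mu+\omega^X)$ of nonnegative functions in $C_c(\Delta)$. Therefore
\[
\omega^X(E_1)\,\mu(E_2)\le H\mu(E_1)\,\omega^X(E_2)\qquad\text{for Borel sets }E_1,E_2\subset\Delta .
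\]
The choices $(E_1,E_2)=(E,\Delta)$ and $(\Delta,E)$ give \eqref{eqn:main}, provided that $\omega^X(\Delta)>0$.

To check this, choose $f\in C_c(\Delta)$ with $0\le f\le1$ and $\int f\,d\mu>0$. Then $u_f\ge0$, and $u_f\not\equiv0$ because $b(u_f,1)=\int f\,d\mu$. By Theorem~\ref{thm:int} and connectedness, $u_f>0$ in $\Omega$. If $X\in\partial\Omega$, then $f$ vanishes near $X$, so Theorem~\ref{thm:harnack} with $h=a$ applies to $u_f$ in a small ball centered at $X$ and shows that $u_f(X)>0$. In either case $\omega^X(\Delta)\ge u_f(X)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qual}]
Let $X\in\Omega$, and let $C$ be the constant in Theorem~\ref{thm:quant}. Cover $\partial\Omega$ by finitely many surface balls $\Delta$ of radius $\delta(X)/C$. If $\mu(\Delta)>0$, then $\mu$ and $\omega^X$ have the same null sets in $\Delta$, by \eqref{eqn:main}. If $\mu(\Delta)=0$, then $u_f=0$ for all $f\in C_c(\Delta)$ by uniqueness, and so $\omega^X(\Delta)=0$. Thus $\mu$ and $\omega^X$ have the same null sets.
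\end{proof}

\bigskip
We close by indicating the scope of this note. The paper \cite{MP} also establishes H\"older estimates and pointwise bounds for the Green function, and \cite{WYY} also treats $n=2$ and the endpoint $q=\frac d{d-n+2}$. The three theorems of \cite{MP} on harmonic measure can be proved without these results, as we have seen, and we have not reproved them.

\end{document}
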